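\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}

\title{A short proof of the convergence of self-stabilizing processes\\
in double-well landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tugaut proved that the law of a McKean--Vlasov diffusion in a double-well
landscape converges when there are exactly three stationary measures. We give a
short proof by It\^o's formula and elementary calculus. It consists in computing
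the free-energy after adding to the process an independent noise of size
$e^{-t}$. Neither parabolic regularity nor the theory of gradient flows is used,
and the initial entropy may be infinite. A separate section combines the same
computation with two classical inequalities to remove every hypothesis on the
stationary measures.
\end{abstract}

\section*{Introduction}
\renewcommand{\theequation}{\Roman{equation}}

This note concerns the long-time behavior of the self-stabilizing process
\begin{equation}\label{sde}
X_t=X_0+\sqrt{\eps}\,B_t-\int_0^tW_{u_s}'(X_s)\,ds,\qquad
u_s=\mathcal L(X_s),\qquad W_\mu:=V+F*\mu .
\end{equation}
Here $B$ is a real Brownian motion and $\eps>0$ is fixed. The confining
potential $V$ has two wells, and the convex potential $F$ pulls the process
toward its own law. Such equations go back to McKean \cite{McKean}. For small
$\eps$, several stationary measures coexist \cite{HT}. Tugaut
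\cite[Theorem~2.1]{T1} showed that $u_t$ nevertheless converges, provided that
there are exactly three of them.

The proofs that we know follow \cite{BCCP} in using the free-energy
\begin{equation}\label{energy}
\Upsilon_\eps(u):=\frac\eps2\int u\log u+\int Vu+\frac12\int (F*u)\,u
\end{equation}
and its dissipation along the law of the process,
\begin{equation}\label{classical}
\frac{d}{dt}\Upsilon_\eps(u_t)=-\int\Big(\frac\eps2(\log u_t)'+W_{u_t}'\Big)^2u_t .
\end{equation}
This formula is easy to guess. Its justification takes work, since it involves
the regularity of $u_t$ and the behavior of $\log u_t$ at infinity.

In \cite{T1}, the dissipation is quoted from \cite{CMV} and yields one
stationary adherence value of $(u_t)$. The other adherence values are then
excluded through the convergence of the entropy, a semicontinuity property, the
ordering of the three free-energies and a study of cases. The method is extended
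to $\R^d$ in \cite{T2}. When $F'$ is linear, Bashiri \cite{Bashiri} found a
shorter proof, based on the theory of Wasserstein gradient flows \cite{AGS}. The
shortest route to the general statement that we know is the LaSalle principle
of Carrillo, Gvalani and Wu \cite{CGW}, by which all the adherence values are
stationary. To take it, one has to identify $(u_t)$ with a gradient flow, and to
use the energy identity, the semicontinuity of the metric slope and the
description of its zeros. These facts come from \cite{AGS}.

We keep the plan of LaSalle, but we do without \eqref{classical} and without
these theories. We replace $X_t$ by
\[
Y_t:=X_t+e^{-t}S,
\]
where $S$ is an independent random variable with a well-chosen density. The law
of $Y_t$ has a positive density whose logarithm is Lipschitz, so its free-energy
can be differentiated directly. Formula \eqref{classical} is spoiled only by an
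error which is integrable in time. Since $Y_t-X_t\to0$, the two processes have
the same adherence values, and no estimate ever has to be transferred back to a
density of $X_t$.

Mollifying a solution and bounding a commutator is a classical technique, due to
DiPerna and Lions \cite{DL}; see \cite{LL} for Fokker--Planck equations. There,
the mollifier is removed on a fixed time interval. Our simplification is to keep
it and to let it shrink as time goes on. The other ingredients are standard:
a symmetrization for the moments (as in \cite{BRTV,CGM}), Barb\u{a}lat's lemma
\cite{Barbalat} and the connectedness of limit sets.

Section~\ref{first} shows that every adherence value is stationary, and
Section~\ref{global} deduces the theorem. The proof is complete at that point.
Section~\ref{without} and the Appendix are a complement, in which the hypothesis
on the stationary measures is removed.

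\subsection*{Assumptions}

We use the following properties of the potentials. They are part of the
hypotheses of \cite{T1}.
\begin{itemize}
\item[(V)] $V$ is a polynomial of degree $2m\ge4$ with positive leading
coefficient.
\item[(F)] $F$ is an even convex polynomial of degree $2n\ge2$, and $F(0)=0$.
\end{itemize}
We put $q:=\max\{m,n\}$. Then $W_\mu'$ is a polynomial of degree $2q-1$. Its
leading coefficient is positive and does not depend on $\mu$. Its other
coefficients are affine functions of the first $2n-1$ moments of $\mu$.

It is part of the notion of solution of \eqref{sde} that $\E|X_t|^{2n-1}$ is
locally bounded in $t$. In the setting of \cite{T1}, there is a unique solution
as soon as $\E|X_0|^{8q^2}<\infty$; see \cite[Theorem~2.13]{HIP}. Our arguments
apply to any solution.

A probability measure $\mu$ is \emph{stationary} if \eqref{sde} has a solution
with $u_t=\mu$ for all $t$. For a fixed polynomial $W$ which tends to $+\infty$
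at $\pm\infty$, the diffusion $dX_t=\sqrt\eps\,dB_t-W'(X_t)\,dt$ leaves
invariant the probability density proportional to $e^{-2W/\eps}$. Hence a
probability measure $\mu$ with finite moments is stationary as soon as
\begin{equation}\label{gibbs}
\mu(dx)=Z^{-1}e^{-2W_\mu(x)/\eps}\,dx\qquad\text{for some constant }Z.
\end{equation}

The main theorem of \cite{T1} is stated under three more hypotheses.
\begin{itemize}
\item[(FM)] All the moments of $u_0$ are finite.
\item[(FE)] $u_0$ has a smooth density with finite entropy.
\item[(M3)] There are exactly three stationary measures. One is symmetric, and
the two others share a strictly smaller free-energy.
\end{itemize}
It is contained in the following statement.

\begin{mainthm}
Assume \textup{(FM)}. If the set of the stationary measures is at most
countable, and in particular under \textup{(M3)}, then $u_t$ converges weakly to
a stationary measure.
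\end{mainthm}

\section{First results}\label{first}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\setcounter{equation}{0}

In this section we assume (FM). A prime on a function of space and time denotes
the space derivative. The constant $C$ does not depend on $t$ and may change from
line to line.

\subsection{Preliminaries}

We write $L_tf:=\frac\eps2f''-W_{u_t}'f'$.

\begin{lem}\label{moments}
For every integer $j\ge1$, we have $\sup_{t\ge0}\E X_t^{2j}<\infty$.
\end{lem}

\begin{proof}
\textit{Step} 1. The polynomial $L_t(x^{2j})$ has even degree, a fixed negative
leading coefficient, and other coefficients which are locally bounded in $t$. So
it is bounded above on $[0,T]\times\R$. It\^o's formula, stopped when $|X|$
reaches a large level, and Fatou's lemma show that all the moments are bounded
on $[0,T]$. Consequently, if $f(t,x)$ is smooth and if $f$, $\partial_tf$, $f'$,
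$f''$ grow polynomially in $x$, locally uniformly in $t$, then $\E f(t,X_t)$ is
$\mathcal C^1$ and
\begin{equation}\label{ito}
\frac d{dt}\E f(t,X_t)=\E\big[(\partial_tf+L_tf)(t,X_t)\big].
\end{equation}

\step2 Let $\tilde X_t$ be an independent copy of $X_t$. As $F'$ is odd and
nondecreasing,
\[
\E\big[X_t^{2j-1}(F'*u_t)(X_t)\big]
=\tfrac12\E\big[(X_t^{2j-1}-\tilde X_t^{2j-1})F'(X_t-\tilde X_t)\big]\ge0 .
\]
By \eqref{ito} and (V), it follows that
\[
\frac d{dt}\E X_t^{2j}\le\E\big[\eps j(2j-1)X_t^{2j-2}-2jX_t^{2j-1}V'(X_t)\big]
\le C-\E X_t^{2j},
\]
which gives the bound.
\end{proof}

Let $S$ be independent of the process $X$, with density $k(z):=1/(\pi\cosh z)$.
This density is chosen for the inequalities
\begin{equation}\label{kernel}
|k'|\le k,\qquad |k''|\le k,\qquad 0<k(z)\le e^{-|z|}.
\end{equation}
The density of $e^{-t}S$ is $k_t(z):=e^tk(e^tz)$, and it satisfies
$\partial_tk_t=(zk_t)'$.

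\begin{defn}
We put $Y_t:=X_t+e^{-t}S$. We call $v_t(y):=\E\,k_t(y-X_t)$ its density, and we
set
\begin{gather*}
\xi(t):=\Upsilon_\eps(v_t),\qquad \Phi_t:=\frac\eps2\log v_t+W_{v_t},\\
A_t:=\Phi_t'(Y_t),\qquad R_t:=W_{u_t}'(X_t)+e^{-t}S-W_{v_t}'(Y_t).
\end{gather*}
\end{defn}

Each moment of $Y_t$ is bounded in $t$, by Lemma~\ref{moments}. The quantity
$\E A_t^2$ is the dissipation in \eqref{classical}, evaluated at $v_t$, and $R_t$
is the error in the drift. The next proposition replaces \eqref{classical}.

\begin{prop}\label{dissipation}
The function $\xi$ is $\mathcal C^1$ and bounded below, and
\begin{equation}\label{key}
\xi'(t)\le-\tfrac12\E A_t^2+\tfrac12\E R_t^2,\qquad \E R_t^2\le Ce^{-2t}.
\end{equation}
In particular, $\int_0^\infty\E A_t^2\,dt<\infty$.
\end{prop}

\begin{proof}
\textit{Plan}: We write the equation of $v_t$, check that $\xi$ may be
differentiated under the integral sign, and bound the error.

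\step1 Formula \eqref{ito} with $f(t,x)=k_t(y-x)$ gives
\begin{equation}\label{flux}
\partial_tv_t=J_t',\qquad
J_t(y):=\frac\eps2v_t'(y)+\E\big[\big(W_{u_t}'(X_t)+y-X_t\big)k_t(y-X_t)\big].
\end{equation}
Let $t\le T$. By \eqref{kernel}, the functions $v_t$, $|J_t|$ and $|J_t'|$ are
at most
\[
C_T\,\E\big[(1+|X_t|)^{2q}(1+|y-X_t|)e^{-|y-X_t|}\big].
\]
As $1+|y|\le(1+|X_t|)(1+|y-X_t|)$, they are at most $C_{T,N}(1+|y|)^{-N}$ for
every $N$. Moreover, \eqref{kernel} gives $v_t>0$ and $|v_t'|\le e^tv_t$. Since
$v_t(0)$ is continuous in $t$, we get
\[
|(\log v_t)'|\le e^T,\qquad |\log v_t(y)|\le C_T(1+|y|).
\]

\step2 Let $f$ be continuous with polynomial growth. Given $X_t$, the density of
$Y_t$ is $k_t(\cdot-X_t)$. Therefore
\begin{equation}\label{weak}
\int fJ_t=\E\Big[f(Y_t)\Big(\frac\eps2(\log v_t)'(Y_t)+W_{u_t}'(X_t)+e^{-t}S\Big)\Big]
=\E\big[f(Y_t)(A_t+R_t)\big].
\end{equation}
The bounds of Step~1 allow us to differentiate \eqref{energy} under the integral
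sign, and then to integrate by parts. Using that $F$ is even, and then
\eqref{weak} with $f=\Phi_t'$, we find
\[
\xi'(t)=\int\Big(\Phi_t+\frac\eps2\Big)J_t'=-\int\Phi_t'J_t
=-\E\big[A_t(A_t+R_t)\big]\le-\tfrac12\E A_t^2+\tfrac12\E R_t^2 .
\]

\step3 Let $(\tilde X_t,\tilde S)$ be an independent copy of $(X_t,S)$, and
$\tilde Y_t:=\tilde X_t+e^{-t}\tilde S$. Then $R_t$ is the conditional
expectation, given $(X_t,S)$, of
\[
e^{-t}S+V'(X_t)-V'(Y_t)+F'(X_t-\tilde X_t)-F'(Y_t-\tilde Y_t).
\]
This expression is $e^{-t}$ times a fixed polynomial in
$(e^{-t},X_t,\tilde X_t,S,\tilde S)$. So Lemma~\ref{moments} gives
$\E R_t^2\le Ce^{-2t}$.

\step4 The relative entropy of $v_t$ with respect to $\frac12e^{-|y|}$ is
nonnegative, that is, $\int v_t\log v_t\ge-\log2-\E|Y_t|$. The two other terms
of $\xi(t)$ are bounded, as the moments are. Thus $\xi$ is bounded below, and
the last claim follows by integrating \eqref{key}.
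\end{proof}

\subsection{Adherence values}

An \emph{adherence value} is a weak limit of $u_{t_j}$ along a sequence
$t_j\to\infty$. By Lemma~\ref{moments} and Prohorov's theorem, every sequence of
times going to infinity has a subsequence along which $u_t$ converges.

\begin{thm}\label{adherence}
Every adherence value satisfies \eqref{gibbs}, and so is a stationary measure.
\end{thm}

\begin{proof}
\textit{Plan}: We test the stationary equation against a function $\varphi$. The
result is square integrable and Lipschitz in time, so it tends to zero.

\step1 Let $\varphi\in\mathcal C_c^\infty(\R)$ and
\[
g(t):=\int\Big(W_{v_t}'\varphi-\frac\eps2\varphi'\Big)v_t=\E\big[\varphi(Y_t)A_t\big].
\]
We have $g(t)^2\le\|\varphi\|_\infty^2\E A_t^2$, so $\int_0^\infty g^2<\infty$
by Proposition~\ref{dissipation}.

\step2 Since $F'$ is a polynomial, $g(t)$ is a polynomial in finitely many
quantities $\E f(Y_t)$, where $f$ is a monomial or belongs to
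$\mathcal C_c^\infty(\R)$. By Lemma~\ref{moments}, each of them is bounded. So is
its derivative, which by \eqref{flux} equals
\[
-\int f'J_t=\E\Big[\frac\eps2f''(Y_t)-f'(Y_t)\big(W_{u_t}'(X_t)+e^{-t}S\big)\Big].
\]
Hence $g$ is $\Lambda$-Lipschitz for some $\Lambda>0$. After time $t$, the
function $|g|$ stays above $|g(t)|/2$ during a time $|g(t)|/(2\Lambda)$. This
gives $|g(t)|^3\le8\Lambda\int_t^\infty g^2\to0$, which is Barb\u{a}lat's
argument.

\step3 Suppose that $u_{t_j}\to\mu$ weakly, with $t_j\to\infty$. Since
$Y_t-X_t\to0$, we also have $v_{t_j}\to\mu$ weakly. The moments converge too, by
uniform integrability. Passing to the limit in $g(t_j)$, we obtain
\[
\int\Big(W_\mu'\varphi-\frac\eps2\varphi'\Big)d\mu=0
\qquad\text{for all }\varphi\in\mathcal C_c^\infty(\R).
\]
The choice $\varphi=e^{2W_\mu/\eps}\psi$ gives $\int\psi'e^{2W_\mu/\eps}\,d\mu=0$
for all $\psi\in\mathcal C_c^\infty(\R)$. So the distribution
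$e^{2W_\mu/\eps}\mu$ has derivative zero. It is a constant, which is
\eqref{gibbs}.
\end{proof}

\section{Global convergence}\label{global}

\subsection{Statement of the theorem}

\begin{thm}\label{main}
Assume \textup{(V)}, \textup{(F)} and \textup{(FM)}. If the set of the stationary
measures is at most countable, and in particular under \textup{(M3)}, then $u_t$
converges weakly to a stationary measure as $t\to\infty$.
\end{thm}

\subsection{Remarks on the assumptions}

\paragraph{The initial law.} Hypothesis (FE) is not needed, because $\xi(0)$ is
finite even if $u_0$ has atoms. Hypothesis (FM) is only a convenience; see
Proposition~\ref{instant}.

\paragraph{Hypothesis (M3).} We use neither the symmetry of the stationary
measures nor the order of their free-energies. Accordingly, $V$ need not be even
and may have any number of wells. The noise $\eps$ need not be small.

\subsection{Proof of the theorem}

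Let $f$ be bounded and continuous. The function $t\mapsto\E f(X_t)$ is bounded
and continuous, so its limit points at infinity fill the interval between its
lower and upper limits. By tightness and Theorem~\ref{adherence}, each of these
points equals $\int f\,d\mu$ for some stationary measure $\mu$. The interval is
therefore at most countable, so it is a single point. Thus all the adherence
values give the same integral to every $f$, and there is only one of them. By
tightness $u_t$ converges to it, and it is stationary by
Theorem~\ref{adherence}. \qed

\section{Convergence without (M3)}\label{without}

This section plays no role in the proof of Theorem~\ref{main}. It shows that
Proposition~\ref{dissipation} also gives the convergence when nothing is known
about the stationary measures.

\begin{thm}\label{general}
Assume \textup{(V)} and \textup{(F)}. For every $\eps>0$ and every solution of
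\eqref{sde}, the law $u_t$ converges weakly to a stationary measure.
\end{thm}

On the torus, the convergence for analytic potentials was proved by Choi, Jeong
and Seo \cite{CJS}, with an infinite-dimensional {\L}ojasiewicz--Simon
inequality. Here the finite-dimensional inequality suffices. The splitting of the
free-energy in Step~1, and its combination with a uniform logarithmic Sobolev
inequality, are taken from Monmarch\'e and Reygner \cite{MR}, who used them for
local rates. Step~3 is the argument of {\L}ojasiewicz \cite{Loj}, with a decaying
perturbation as in \cite{HuT}.

\begin{proof}
\textit{Plan}: We compare $\xi$ with an analytic function of finitely many
moments, and we deduce that $(\E A_t^2)^{1/2}$ is integrable. By
Proposition~\ref{instant}, we may restart the process at time $1$ and assume
(FM).

\step1 Let $p(x):=(x,x^2,\dots,x^{2n-1})$. By (F), there is a symmetric matrix
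$Q$ such that $F(x-y)=F(x)+F(y)+\langle p(x),Qp(y)\rangle$. For
$\theta\in\R^{2n-1}$, we define a probability density $\pi_\theta$ and a
function $\Psi$ by
\[
\pi_\theta:=\frac1{Z(\theta)}\exp\Big[-\frac2\eps\big(V+F+\langle p,Q\theta\rangle\big)\Big],
\qquad
\Psi(\theta):=-\frac\eps2\log Z(\theta)-\frac12\langle\theta,Q\theta\rangle .
\]
As $V+F$ has degree $2q>2n-1$, the normalization $Z$ extends to an entire
function. So $\Psi$ is real analytic, and
$\nabla\Psi(\theta)=Q\big(\int p\,\pi_\theta-\theta\big)$.

The vector $\theta_t:=\int p\,v_t$ stays in a compact set $\mathcal K$. We have
$W_{v_t}=V+F+\langle p,Q\theta_t\rangle+\int Fv_t$, so $\pi_{\theta_t}$ is
proportional to $e^{-2W_{v_t}/\eps}$. Expanding the logarithm, we get
\[
\xi(t)=\frac\eps2H_t+\Psi(\theta_t),\qquad H_t:=\int v_t\log\frac{v_t}{\pi_{\theta_t}} .
\]

\step2 Lemma~\ref{lsi} gives $H_t\le C\,\E A_t^2$. The inequality
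$\log x\le x-1$ gives $\int(\sqrt{v_t}-\sqrt{\pi_{\theta_t}})^2\le H_t$. The
moments of $v_t$ and of $\pi_{\theta_t}$ are bounded, so the Cauchy--Schwarz
inequality yields
\[
|\nabla\Psi(\theta_t)|^2\le C\Big|\int p\,(\pi_{\theta_t}-v_t)\Big|^2
\le CH_t\int|p|^2\big(\sqrt{v_t}+\sqrt{\pi_{\theta_t}}\big)^2\le CH_t .
\]
Put $\rho(t):=(\E A_t^2+e^{-2t})^{1/2}$ and $\mathcal E(t):=\xi(t)+\kappa e^{-2t}$.
If the constant $\kappa$ is large enough, \eqref{key} and the above bounds give
\begin{equation}\label{three}
\mathcal E'\le-\tfrac12\rho^2,\qquad
|\mathcal E(t)-\Psi(\theta_t)|\le C\rho(t)^2,\qquad
|\nabla\Psi(\theta_t)|\le C\rho(t).
\end{equation}
In particular, $\mathcal E$ decreases strictly to a finite limit $\ell$.

\step3 Let $\eta$ and $\alpha\in[\frac12,1)$ be given by Lemma~\ref{loj}. Fix
$\delta\in(0,1]$ such that $C\delta^2\le\eta/2$, with $C$ as in \eqref{three}.
Consider the times $t$ so large that $\mathcal E(t)-\ell\le\eta/2$. If
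$\rho(t)\le\delta$, then $|\Psi(\theta_t)-\ell|\le\eta$, and
\[
(\mathcal E(t)-\ell)^\alpha\le|\Psi(\theta_t)-\ell|^\alpha+C\rho(t)^{2\alpha}\le C\rho(t).
\]
If $\rho(t)>\delta$, the bound $(\mathcal E(t)-\ell)^\alpha\le C\rho(t)$ still
holds, because $\mathcal E$ is bounded. Hence, for large $t$,
\[
-\frac d{dt}(\mathcal E-\ell)^{1-\alpha}
\ge\frac{(1-\alpha)\rho^2}{2(\mathcal E-\ell)^\alpha}\ge\frac\rho C,
\]
and so $\int_0^\infty\rho<\infty$.

\step4 For $f\in\mathcal C_c^\infty(\R)$, formulas \eqref{flux}, \eqref{weak} and
\eqref{key} give
\[
\Big|\frac d{dt}\E f(Y_t)\Big|=\big|\E\big[f'(Y_t)(A_t+R_t)\big]\big|
\le C\|f'\|_\infty\,\rho(t).
\]
So $\E f(Y_t)$ converges, and $\E f(X_t)$ does too. There is thus only one
adherence value. We conclude by tightness and Theorem~\ref{adherence}.
\end{proof}

\appendix
\section*{Appendix: Useful technical results}
\setcounter{section}{1}
\setcounter{thm}{0}

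The three results below are needed only for Theorem~\ref{general}. The first one
is a variant of \cite[Proposition~A.2]{T1}.

\begin{prop}\label{instant}
For every solution of \eqref{sde}, all the moments of $u_1$ are finite.
\end{prop}

\begin{proof}
Let $j\ge1$. Since $q\ge2$, we have $L_t(x^{2j})\le C-cx^{2j+2}$ on
$[0,1]\times\R$, for some $c>0$. The function $f(t,x):=t^{j+1}x^{2j}$ vanishes at
$t=0$, and on $[0,1]\times\R$ it satisfies
\[
\partial_tf+L_tf\le(j+1)(tx^2)^j-c\,(tx^2)^{j+1}+C\le C'.
\]
The stopped It\^o formula and Fatou's lemma give $\E X_1^{2j}\le C'$.
\end{proof}

\begin{lem}\label{lsi}
In the notation of Section~\ref{without}, $H_t\le C\,\E A_t^2$ for all $t\ge0$.
\end{lem}

\begin{proof}
We use the criteria of Bakry--\'Emery and Holley--Stroock
\cite[Corollary~5.7.2 and Proposition~5.1.6]{BGL}. They state that, if $\pi$ is
a probability density proportional to $e^{-U_0-U_1}$, with $U_0''\ge\lambda>0$
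and $U_1$ bounded, then every positive $\mathcal C^1$ probability density $v$
satisfies
\[
\int v\log\frac v\pi\le\frac{e^{\sup U_1-\inf U_1}}{2\lambda}
\int\Big|\Big(\log\frac v\pi\Big)'\Big|^2v .
\]
Choose $K,r>0$ such that $V''\ge1-K$ on $\R$ and $V''\ge1+2K$ outside $[-r,r]$.
Put $V_1(x):=2Kr^2\cos(x/r)$. As $\cos1>\frac12$, we have $(V-V_1)''\ge1$. Since
$F*v_t$ is convex, the criteria apply to $\pi_{\theta_t}$ with
$U_0=\frac2\eps(V-V_1+F*v_t)$ and $U_1=\frac2\eps V_1$, and the constant does not
depend on $t$. Finally, $\frac\eps2(\log(v_t/\pi_{\theta_t}))'=\Phi_t'$.
\end{proof}

\begin{lem}\label{loj}
Let $\Psi$ be real analytic on $\R^d$, let $\mathcal K\subset\R^d$ be compact and
let $\ell\in\R$. There exist $\eta>0$, $\alpha\in[\frac12,1)$ and $C$ such that
$|\Psi-\ell|^\alpha\le C|\nabla\Psi|$ on $\mathcal K\cap\{|\Psi-\ell|\le\eta\}$.
\end{lem}

\begin{proof}
The gradient inequality of {\L}ojasiewicz \cite{Loj} states that every point
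$\theta^*$ has an open neighborhood on which
$|\Psi-\Psi(\theta^*)|^\alpha\le C|\nabla\Psi|$, for some $\alpha\in(0,1)$ and
some $C$. Cover $\mathcal K\cap\{\Psi=\ell\}$ by finitely many such
neighborhoods of its points. By compactness, they cover
$\mathcal K\cap\{|\Psi-\ell|\le\eta\}$ for some $\eta\in(0,1]$. On this set the
inequalities remain true when the exponents and the constants are increased, so
common values can be chosen.
\end{proof}

\end{document}
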